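\documentclass[11pt]{amsart}
\usepackage{amssymb,bm}

\newcommand{\iso}{\cong}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Spf}{\mathrm{Spf}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\naive}{\mathrm{naive}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\co}{\mathcal O}
\newcommand{\kk}{{\bm{k}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Lo}{\otimes^{\mathbf{L}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
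\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Linear invariance on integral models]{Linear invariance on arbitrary integral models of unitary Rapoport-Zink spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that intersections of Kudla-Rapoport divisors are linearly invariant in the derived category on every flat model of a unitary Rapoport-Zink space of signature $(n-1,1)$, even if the divisors are not Cartier. They are invariant as derived formal schemes exactly when the divisors are Cartier. At self-dual level we also find all signatures in which linear invariance holds.
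\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and a finite extension $\kk$ of $\Q_p$. Write $\co_\kk$ for its ring of integers, $\breve{\co}_\kk$ for the completed maximal unramified extension of $\co_\kk$, and $\varphi:\co_\kk\to\breve{\co}_\kk$ for the inclusion. Let $X_0$ be a Lubin-Tate group for $\co_\kk$ over $\breve{\co}_\kk$.

A unitary Rapoport-Zink space carries a $p$-divisible group $X$ with an action of $\co_\kk$, and a $\kk$-vector space $V$ of quasi-homomorphisms $X_0\to X$. The \emph{Kudla-Rapoport cycle} $Z(x)$ is the locus where $x\in V$ is a homomorphism \cite{KR}. Howard \cite[Theorem 5.1]{How} proved that the homology sheaves of
\[
\co_{Z(x_1)}\Lo\cdots\Lo\co_{Z(x_r)}
\]
are unchanged if $x_1,\ldots,x_r$ are replaced by $r$ other vectors with the same $\co_\kk$-span. He works on a regular model of signature $(n-1,1)$ and self-dual level, with $\kk/\Q_p$ quadratic and not wildly ramified. We ask how far one can vary the model, strengthen the conclusion, and change the signature.

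By a \emph{model} we mean any locally noetherian formal scheme $M$, flat over $\breve{\co}_\kk$, equipped with $X$ and $V$ as above. No polarization is required. Let $\omega$ be the quotient of $\Lie(X)^\vee$ by the largest subsheaf on which $\co_\kk$ acts through $\varphi$. This coherent sheaf becomes locally free when $p$ is inverted, and we call its rank the \emph{corank} of the model. A unitary space of signature $(a,b)$ has corank $b$.

Call a model \emph{divisorial} if it has corank one and, for every nonzero $x\in V$, the ideal sheaf $I_{Z(x)}$ has zero annihilator. These are conditions on the generic fiber. They hold for every flat model of a unitary Rapoport-Zink space of signature $(n-1,1)$ over which $X$ is defined, whatever its level and singularities; see Remark \ref{rem:generic}. On a divisorial model define complexes, in degrees $1$ and $0$, by
\[
C(x)=\big(I_{Z(x)}\to\co_M\big)\quad\text{for }x\neq0,\qquad C(0)=\big(\omega\xrightarrow{0}\co_M\big).
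\]
On Howard's model these are his complexes. In general they need not be perfect. Our main result, proved as Theorem \ref{thm:invariance}, is the following.

\begin{bigtheorem}\label{A}
Let $M$ be a divisorial model. If two lists $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$ in $V$ have the same $\co_\kk$-span, then
\[
C(x_1)\Lo\cdots\Lo C(x_r)\iso C(y_1)\Lo\cdots\Lo C(y_r)
\]
in the derived category of $\co_M$-modules.
\end{bigtheorem}

This applies, for instance, to the singular model of Pappas \cite{Pap}, on which the $Z(x)$ need not be Cartier divisors. The derived category cannot be replaced by the homotopy category, even on a smooth model; see Remark \ref{rem:homotopy}.

When $\omega$ is locally free, of any rank, there is a canonical and multiplicative form of the invariance. This is so on Kr\"amer's models \cite{Kra} in every signature. The next result is Theorem \ref{thm:derived}.

\begin{bigtheorem}\label{B}
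Suppose $\omega$ is locally free of rank $b$. To each $\bm{x}=(x_1,\ldots,x_r)\in V^r$ one can attach a flat simplicial commutative $\co_M$-algebra $K(\bm{x})$ with the following properties.
\begin{enumerate}
\item It is supported on $Z=Z(x_1)\cap\cdots\cap Z(x_r)$. On the completion of $M$ along $Z$ it is locally quasi-isomorphic to the Koszul complex on $rb$ generators of the ideal of $Z$.
\item There is a natural weak equivalence $K(x_1)\otimes\cdots\otimes K(x_r)\to K(\bm{x})$.
\item Each $g\in\GL_r(\co_\kk)$ induces an isomorphism $K(g\bm{x})\iso K(\bm{x})$, compatibly with multiplication in $\GL_r(\co_\kk)$.
\item If $Z(x)$ is regularly immersed of codimension $b$, then $K(x)\to\co_{Z(x)}$ is a weak equivalence. If $M$ is divisorial, then $K(x)\iso C(x)$ canonically in the derived category, for every $x\in V$.
\end{enumerate}
\end{bigtheorem}

We say that a model satisfies \emph{multiplicative invariance} if, for nonzero $x_1,\ldots,x_r$, the simplicial $\co_M$-algebra $\co_{Z(x_1)}\Lo\cdots\Lo\co_{Z(x_r)}$ is determined up to weak equivalence by $r$ and the span of the $x_i$. In other words, the intersection is invariant as a derived formal scheme over $M$. Theorem \ref{thm:multiplicative} says exactly when Theorem \ref{A} can be strengthened in this way.

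\begin{bigtheorem}\label{C}
A divisorial model with $V\neq0$ satisfies multiplicative invariance if and only if $Z(x)$ is a Cartier divisor for every nonzero $x$, and this happens if and only if $\omega$ is invertible.
\end{bigtheorem}

Finally we vary the signature. Suppose $\kk/\Q_p$ is quadratic, with no restriction on $p$, and let $M_{(a,b)}$ be the flat closure of Kr\"amer's moduli space in signature $(a,b)$, as defined in \S\ref{s:models}. Howard's space is a disjoint union of copies of $M_{(n-1,1)}$. The following is Theorem \ref{thm:signature}.

\begin{bigtheorem}\label{D}
For $M=M_{(a,b)}$ with $a,b\ge1$, the following are equivalent.
\begin{enumerate}
\item Either $b=1$, or $\kk/\Q_p$ is unramified and $b\le a+1$.
\item For every nonzero $x$, the cycle $Z(x)$ is regularly immersed of codimension $b$.
\item $M$ satisfies multiplicative invariance.
\item For nonzero $x_1,x_2$, the isomorphism classes of the homology sheaves of $\co_{Z(x_1)}\Lo\co_{Z(x_2)}$ depend only on the span of $x_1,x_2$.
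\end{enumerate}
\end{bigtheorem}

Outside this range invariance is restored by using $K(x)$ in place of $\co_{Z(x)}$. We do not decide whether, outside the range, the products of the $\co_{Z(x)}$ are invariant in the Grothendieck group.

\bigskip\noindent\textbf{Relation to previous results.}
The first invariance statement, for intersection numbers in the unramified case, is due to Terstiege \cite[Proposition 3.2]{Ter}. Howard's method has since been carried over to the exotic smooth model by Li and Liu \cite[\S2.4]{LL}, to maximal parahoric level at unramified primes by Cho, He and Zhang \cite{CHZ}, and to orthogonal Shimura varieties by Howard and Madapusi \cite{HM}. All of these concern Cartier divisors on regular spaces.

Although Howard states his theorem for homology sheaves, on his model a noncanonical isomorphism in the derived category can already be extracted from \cite[Lemma 5.2]{How}. That lemma is proved by comparing valuations of local equations at height one primes, so it needs normality and principal ideals. Theorem \ref{A} needs neither.

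Madapusi \cite{Mad} constructs linearly invariant derived special cycles on Shimura varieties of Hodge type at primes of good reduction; see \cite{FYZ} for function fields. For smooth models at unramified primes, Theorem \ref{B} is the local counterpart of his result, and we do not claim that case as new. What it adds is bad reduction. The codimension estimate behind Theorem \ref{D} tells us when such derived cycles are classical. For $b=1$ the estimate is in \cite{KR} and \cite[Proposition 4.3]{How}, except in the wildly ramified case.

\bigskip\noindent\textbf{The strategy of the proof.}
Howard's guiding idea is that $Z(x)$ ought to be the zero locus of a section of $\omega^\vee$ that is linear in $x$. Such sections exist to first order along $Z(x)$. We obtain sections to all orders by changing the target. Let $\cE$ be the group of extensions
\[
0\to X\to E\to X_0\to0
\]
equipped with a splitting modulo a nilpotent ideal. Near $Z(x)$ the trivial extension is split, modulo a nilpotent ideal, by the graph of $x$. This defines a section $s_x$ of $\cE$ which is linear in $x$ and vanishes exactly on $Z(x)$.

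Formal groups of extensions are familiar from Serre-Tate theory \cite{Katz} and from the work of Chai \cite{Chai}. The use made of them here is analogous to Artin's use of the formal Brauer group of a K3 surface \cite{Art}. Our $\cE$ need not be smooth over $M$, but we show that it is locally the completion of a linear scheme with explicit equations.

If $\omega$ is locally free, the flat closure $\cB$ of $\cE$ is a formal Lie group, and $K(\bm{x})$ is the derived zero locus of a section of $\cB^r$. On a general divisorial model $\cB$ is singular. It nevertheless carries one complex of flat modules whose pullback by $s_x$ is $C(x)$ for every $x$, and this gives Theorem \ref{A}. Theorem \ref{D} follows from a Kodaira-Spencer estimate and two local calculations, which are in the appendix.

\section{Integral models and their cycles}\label{s:models}

Choose $\beta$ with $\co_\kk=\Z_p[\beta]$, and factor its minimal polynomial over $\breve{\co}_\kk$ as $(T-\varphi(\beta))Q(T)$. In $\co_\kk\otimes_{\Z_p}\breve{\co}_\kk$ put
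\[
\delta=\beta\otimes1-1\otimes\varphi(\beta),\qquad\epsilon=Q(\beta\otimes1).
\]
Both factors are monic, so for any $\breve{\co}_\kk$-algebra $A$ each of $\delta$ and $\epsilon$ generates the annihilator of the other in $\co_\kk\otimes A$. A module is killed by $\delta$ exactly when $\co_\kk$ acts on it through $\varphi$. After inverting $p$, the element $\epsilon/Q(\varphi(\beta))$ is an idempotent, which splits every module as $\ker(\delta)\oplus\ker(\epsilon)$.

For a $p$-divisible group $G$ over a ring in which $p$ is nilpotent, write
\[
0\to\Fil(G)\to D(G)\to\Lie(G)\to0
\]
for the Hodge filtration of the covariant crystal, so that $\Fil(G)=\Lie(G^\vee)^\vee$. All three terms are exact in $G$. We use two standard facts.
\begin{itemize}
\item \emph{Rigidity} \cite[Lemma 1.1.3]{Katz}. Reduction modulo a nilpotent ideal is injective on homomorphisms and bijective on quasi-homomorphisms.
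\item \emph{Grothendieck-Messing theory} \cite[V.1.6]{Mes}. Let $J\subset A$ be an ideal of square zero, with its trivial divided powers. The category of $p$-divisible groups over $A$ is equivalent to that of $p$-divisible groups over $A/J$ together with a lift of the Hodge filtration to a direct summand of the value of the crystal on $A$.
\end{itemize}
We apply these over adic rings by passing to the limit.

The module $D(X_0)$ is free of rank one over $\co_\kk\otimes\breve{\co}_\kk$. Fix a generator $e$, and use the same letter for its image in $\Lie(X_0)$. Since $\Lie(X_0)$ has rank one and is killed by $\delta$, the module $\Fil(X_0)$ is generated by $\delta e$.

\begin{definition}
A \emph{model} consists of a locally noetherian formal scheme $M$ flat over $\Spf(\breve{\co}_\kk)$, a $p$-divisible group $X$ over $M$ with an action of $\co_\kk$, and a $\kk$-vector space $V$ of $\co_\kk$-linear quasi-homomorphisms $X_0\to X$ over $M_{\mathrm{red}}$.
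\end{definition}

By rigidity, $x\in V$ defines a quasi-homomorphism over any scheme mapping to $M$. The locus $Z(x)$ where it is a homomorphism is a closed formal subscheme, by \cite[Proposition 2.9]{RZ} applied to the quasi-isogeny $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ of $X\times X_0$. Note that $Z(0)=M$. The sheaf
\[
\omega=\Lie(X)^\vee/\ker(\delta)
\]
of the introduction is also the quotient of $\Lie(X)^\vee/\epsilon\Lie(X)^\vee$ by its $p$-power torsion.

\begin{remark}\label{rem:generic}
Suppose $M$ is locally formally of finite type. The annihilator of $I_{Z(x)}$ has no $p$-torsion, so it vanishes if it vanishes on the rigid generic fiber \cite[Lemma 7.1.9]{dJ}. Suppose that $X$ and $V$ are pulled back along a morphism to a unitary Rapoport-Zink space of signature $(n-1,1)$ which is \'etale on generic fibers. The period morphism from the generic fiber of $M$ to $\mathbb{P}^{n-1}$ is then \'etale \cite[Proposition 5.17]{RZ}. For $x\neq0$ it carries $Z(x)$ into a hyperplane, as in the proof of \cite[Proposition 4.3]{How}. Hence $M$ is divisorial. For $M_{(n-1,1)}$ we give a direct proof, valid for all $p$, in Proposition \ref{prop:codim}.
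\end{remark}

The \emph{flat closure} of a formal scheme is the closed formal subscheme defined by the ideal of $p$-power torsion. The \emph{coordinates} of a section $v$ of a vector bundle are the functions $\lambda(v)$, for $\lambda$ in the dual bundle. If $\hM$ is the completion of $M$ along a closed formal subscheme $Z$, we regard sheaves on $\hM$ as sheaves on $M$. Since $\co_{\hM}$ is flat over $\co_M$, and the two agree modulo each power of $I_Z$, the map
\begin{equation}\label{completion}
F\to F\otimes_{\co_M}\co_{\hM}
\end{equation}
is a quasi-isomorphism for any complex $F$ each of whose homology sheaves is killed by a power of $I_Z$.

\medskip
For the rest of this section $\kk/\Q_p$ is quadratic. Let $\overline{\varphi}$ be the conjugate of $\varphi$, so that $\epsilon=\beta\otimes1-1\otimes\overline{\varphi}(\beta)$, and let $\overline{X}_0$ be $X_0$ with the conjugate action. Bold letters denote reductions to the residue field $\breve{\F}$ of $\breve{\co}_\kk$. Fix a principal polarization $\lambda_0$ of $X_0$, a unit $c\in\Z_p^\times$, and integers $a,b\ge1$ with sum $n$. Give
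\[
\bm{X}=\bm{X}_0^a\times\overline{\bm{X}}{}_0^b
\]
the polarization $(c\lambda_0,\lambda_0,\ldots,\lambda_0)$.

As in \cite[\S2]{How}, let $M^\naive$ classify the following data:
\begin{itemize}
\item a $p$-divisible group $X$ with an $\co_\kk$-action and a principal polarization, taken up to $\Z_p^\times$, whose Rosati involution is conjugation on $\co_\kk$;
\item an $\co_\kk$-stable local direct summand $F_X\subset\Lie(X)$ of rank $a$, such that $\co_\kk$ acts on $F_X$ through $\varphi$ and on $\Lie(X)/F_X$ through $\overline{\varphi}$;
\item an $\co_\kk$-linear quasi-isogeny from the special fiber of $X$ to $\bm{X}$, preserving polarizations up to $\Q_p^\times$.
\end{itemize}
For every $p$ this is a closed formal subscheme of a Grassmann bundle over the formal scheme of \cite[Theorem 2.16]{RZ}. Let $M_{(a,b)}$ be its flat closure, and set $V=\Hom_{\co_\kk}(\bm{X}_0,\bm{X})[1/p]$. Let $z_0$ be the point given by $\bm{X}$ itself, with $F_{\bm{X}}=\Lie(\bm{X}_0^a)$.

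On $M^\naive$ the bundle $D=D(X)$ is locally free of rank $n$ over $\co_\kk\otimes\co_{M^\naive}$. The polarization gives it a perfect antisymmetric pairing, for which $\delta$ is adjoint to $-\epsilon$. Each of $\Fil(X)$, $\epsilon D=\ker(\delta)$ and $\delta D=\ker(\epsilon)$ is its own orthogonal complement. Let $P\subset\Fil(X)$ be the annihilator of $F_X$. It has rank $b$, and the conditions on $F_X$ say that
\[
\epsilon\Fil(X)\subset P\subset\epsilon D.
\]
The preimage $\epsilon^{-1}P\subset D$ is therefore a local direct summand of rank $n+b$ containing $\Fil(X)$ and $\delta D$. Put
\[
L=\epsilon^{-1}P/\Fil(X)\subset\Lie(X),\qquad P'=(\epsilon^{-1}P)^\perp\subset\Fil(X)\cap\delta D .
\]
These are local direct summands of $\Lie(X)$ and $D$, of ranks $b$ and $a$. For $b=1$, the bundle $L$ is the one found in \cite[Proposition 3.3]{How}.

\begin{lemma}\label{lem:omega}
On $M_{(a,b)}$ we have $\omega=L^\vee$, which is locally free of rank $b$.
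\end{lemma}

\begin{proof}
The element $\delta$ kills $\Lie(X)/L\iso\epsilon D/P$. As $\epsilon L=0$, it acts on $L$ by the nonzero scalar $\overline{\varphi}(\beta)-\varphi(\beta)$. By flatness, its kernel on $\Lie(X)^\vee$ is $(\Lie(X)/L)^\vee$.
\end{proof}

As $\Fil(X_0)$ is a trivial bundle, for $b=1$ this identifies $\omega$ with the line bundle of \cite[Definition 3.4]{How}.

\begin{lemma}\label{lem:smooth}
The formal scheme $M^\naive$ is formally smooth over $\breve{\co}_\kk$ of relative dimension $ab$ at $z_0$. If $\kk/\Q_p$ is unramified, the same is true at every point.
\end{lemma}

\begin{proof}
At the closed points in question $P\cap P'=0$. Indeed, in the unramified case $\epsilon D\cap\delta D=0$, while at $z_0$ we have
\begin{equation}\label{base point}
P=\Fil(\overline{\bm{X}}{}_0^b),\qquad P'=\Fil(\bm{X}_0^a),\qquad L=\Lie(\overline{\bm{X}}{}_0^b).
\end{equation}
Thus $\Fil(X)=P\oplus P'$ on any deformation over an artinian ring. Given a square-zero thickening, lift $P$ arbitrarily to a direct summand of $\epsilon D$, and define $P'$ by the same formula as before. Then $P\oplus P'$ is an $\co_\kk$-stable isotropic lift of the Hodge filtration, and $\epsilon(P\oplus P')\subset P$. By Grothendieck-Messing theory, lifts of the point correspond bijectively to lifts of $P$ in the rank $n$ module $\epsilon D$.
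\end{proof}

\begin{example}
Let $\kk/\Q_p$ be ramified, $p>2$ and $b=1$. Forgetting $F_X$ maps $M_{(n-1,1)}$ to the flat model of Pappas \cite{Pap}, which has the same generic fiber and so is divisorial. The fiber through $z_0$ is the projective space of all hyperplanes in $\Lie(\bm{X})$. If $\omega$ were invertible on Pappas's model, then $L\subset\Lie(\bm{X})$ would be constant along this fiber. It is not, because $L$ determines $P$ and hence $F_X$. So Theorem \ref{A} holds on Pappas's model, while by Theorem \ref{C} its multiplicative form fails.
\end{example}

\section{Deformation theory}\label{s:deformation}

Let $M$ be any model. A \emph{test ring} is a ring $A$ with a morphism $\Spec(A)\to M$ factoring through an affine open. An \emph{extension} over $A$ is an exact sequence
\[
0\to X_A\to E\to X_{0,A}\to0
\]
of fppf sheaves of $\co_\kk$-modules. The middle term is then a $p$-divisible group.

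For a nilpotent ideal $I\subset A$, let $\cE(A,I)$ be the set of isomorphism classes of pairs $(E,\sigma)$, where $E$ is an extension over $A$ and $\sigma$ is an $\co_\kk$-linear splitting over $A/I$. By rigidity these pairs have no nontrivial automorphisms. Baer sum and pushout make $\cE(A,I)$ an $\co_\kk$-module. A splitting has at most one lift, so for $J\subset I$ the sequence
\begin{equation}\label{left exact}
0\to\cE(A,J)\to\cE(A,I)\to\cE(A/J,I/J)
\end{equation}
is exact. Let $\cE(A)$ be the union of the $\cE(A,I)$. We will compare $\cE(A,I)$ with
\[
N(A,I)=\{v\in I\cdot\Lie(X_A):\epsilon v=0\}.
\]
Observe that if $\tilde e\in\Lie(E)$ lifts $e$, then $\delta\tilde e$ lies in $\Lie(X_A)$ and is killed by $\epsilon$.

\begin{lemma}\label{lem:GM}
Let $J\subset A$ have square zero, and let $\overline{E}$ be an extension over $A/J$. Let $D$ be the value of its crystal on $A$, and choose a lift $\tilde e\in D$ of $e$. Send a lift $E$ of the extension $\overline{E}$ to the image of $\delta\tilde e$ in $\Lie(E)$. This is a bijection from the isomorphism classes of lifts to the set of those $v\in\Lie(X_A)$ that are killed by $\epsilon$ and reduce to the image of $\delta\tilde e$ in $\Lie(\overline{E})$.
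\end{lemma}

\begin{proof}
A lift of the two arrows of $\overline{E}$ is again an exact sequence, by rigidity and the fiberwise criterion for flatness. So the lifts correspond to $\co_\kk$-stable direct summands $\Phi\subset D$ which lift $\Fil(\overline{E})$, contain $\Fil(X_A)$, and map into $\Fil(X_{0,A})$. By Nakayama's lemma and a count of ranks, $\Phi/\Fil(X_A)$ maps isomorphically to $\Fil(X_{0,A})$.

The choice of $\tilde e$ gives an $\co_\kk$-linear splitting $D=D(X_A)\oplus D(X_{0,A})$. Under it $\Phi/\Fil(X_A)$ is the graph of an $\co_\kk\otimes A$-linear map $\Fil(X_{0,A})\to\Lie(X_A)$, and every such map with the correct reduction occurs. The source is generated by $\delta e$, with annihilator $(\epsilon)$. The map is therefore $\delta e\mapsto-v$ for a vector $v$ with $\epsilon v=0$, and in $D/\Phi$ we have $\delta\tilde e=v$.
\end{proof}

A splitting $\sigma$ of $\overline{E}$ induces a map of crystals, and hence a preferred lift $\tilde\sigma(e)\in D$ of $e$. Using this lift, the lemma gives a bijection
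\begin{equation}\label{tangent}
\cE(A,J)\iso N(A,J)\qquad(J^2=0).
\end{equation}
It is functorial in $(A,J)$ and in $X$, and therefore $\co_\kk$-linear.

More generally, for $(E,\sigma)\in\cE(A,I)$ the element $\tilde\sigma(e)$ is defined modulo $I^2$. Call a lift $\tilde e\in\Lie(E)$ of $e$ \emph{normalized} if it is congruent modulo $I^2$ to the image of $\tilde\sigma(e)$. Two normalized lifts differ by an element of $I^2\Lie(X_A)$.

\begin{proposition}\label{prop:represent}
The functor $\cE$ is represented by a locally noetherian formal scheme over $M$. Suppose $M=\Spf(R)$, and let
\[
U=\Sym_R\big(\Lie(X)^\vee/\epsilon\Lie(X)^\vee\big),
\]
with augmentation ideal $U_+$, completion $\widehat{U}$ along $U_+$, and tautological vector $\bm{v}\in\Lie(X)\otimes_RU$. There is an isomorphism $\cE\iso\Spf(\widehat{U})$ under which the zero section is defined by $U_+$, and $\bm{v}=\delta\tilde e$ for a lift $\tilde e$ in the universal extension that is normalized with respect to $U_+$.
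\end{proposition}

\begin{proof}
It suffices to treat $M=\Spf(R)$, as representing objects glue. Put $U_m=U/U_+^{m+1}$. We construct compatible extensions $E_m$ over $U_m$, and lifts $\tilde e_m\in D(E_m)$ of $e$, such that $\delta\tilde e_m$ has image $\bm{v}$ in $\Lie(E_m)$. Begin with the split extension $(E_0,\sigma)$ and $\tilde e_0=\sigma(e)$. Given $E_m$, choose a lift $\tilde e_{m+1}$ of both $\tilde e_m$ and $e$ in the value of its crystal on $U_{m+1}$, taking $\tilde e_1=\tilde\sigma(e)$. Let $E_{m+1}$ be the lift corresponding to $\bm{v}$ under Lemma \ref{lem:GM}.

An element of $N(A,I)$ is the same as an $R$-algebra map $U\to A$ carrying $U_+$ into $I$. Pulling back $(E_m,\sigma)$ for large $m$ therefore defines a natural map
\[
\xi:N(A,I)\to\cE(A,I).
\]
We must show that $\xi$ is bijective. If $I^2=0$ it is the inverse of (\ref{tangent}), by the choice of $\tilde e_1$. Suppose $I^{m+1}=0$ with $m\ge2$. Put $J=I^m$, and assume by induction that $\xi$ is bijective for $(A/J,I/J)$. We claim that
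\begin{equation}\label{equivariant}
\xi(v+j)=\xi(v)+\xi(j)\qquad\text{for }v\in N(A,I),\ j\in N(A,J).
\end{equation}

Form the ring $A'=A\oplus J\eta$ with $\eta^2=0$, and consider
\[
\Delta=\xi(v+j\eta)-\xi(v)-\xi(j\eta)\in\cE(A',I\oplus J\eta).
\]
It vanishes modulo $J\eta$, so by (\ref{left exact}) and (\ref{tangent}) it is a vector in $J\eta\cdot\Lie(X_{A'})$. As $IJ=0$, the subset $I$ is an ideal of $A'$, and $\Delta$ vanishes modulo $I$ as well. Since $I\cap J\eta=0$ we get $\Delta=0$. Applying the ring map $A'\to A$ given by $\eta\mapsto1$ proves (\ref{equivariant}).

Now fix $\overline{v}\in N(A/J,I/J)$. The fiber of $N(A,I)$ over $\overline{v}$, and the fiber of $\cE(A,I)$ over $\xi(\overline{v})$, are each either empty or a coset of $N(A,J)\iso\cE(A,J)$. By (\ref{equivariant}) the map between them is equivariant. By construction $\overline{v}$ is the image of $\delta\tilde e$ for some lift $\tilde e$ in the extension $\xi(\overline{v})$. So if the second fiber is nonempty, Lemma \ref{lem:GM} shows that the first is too. Hence $\xi$ is bijective.
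\end{proof}

Let $\cB\subset\cE$ be the flat closure, and let $\cI\subset\co_\cB$ be the ideal of the zero section. Locally on $M$, the ring $\co_\cB$ is the completion of $\Sym(\omega)$ modulo $p$-power torsion, and $\cI$ is generated by the coordinates of $\bm{v}$.

If $\omega$ is locally free of rank $b$, then $\co_\cB$ is locally a power series ring in $b$ variables over $\co_M$. In that case $\cB\times_M\cB$ is flat, so $\cB$ is an $\co_\kk$-submodule of $\cE$. It is a formal Lie group, and by (\ref{tangent}) its Lie algebra is $\co_\kk$-linearly isomorphic to $\omega^\vee$.

\begin{proposition}\label{prop:sections}
Let $\hM$ be the completion of $M$ along a closed formal subscheme $Z$. Every $x\in V$ with $Z\subset Z(x)$ determines an $M$-morphism $s_x:\hM\to\cB$, compatibly with shrinking $Z$, with the following properties.
\begin{enumerate}
\item As a point of $\cE$, the section $s_x$ is $\co_\kk$-linear in $x$.
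\item The preimage of the zero section under $s_x$ is $Z(x)\times_M\hM$.
\item Locally on $\hM$ there is a section $w$ of $\Lie(X)$, congruent to $x(e)$ modulo $I_{Z(x)}$, such that the coordinates of $\delta w$ generate $I_{Z(x)}\co_{\hM}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a test ring $A$ over $\hM$, the ideal $I=I_ZA$ is nilpotent and $x$ is a homomorphism over $A/I$. Define
\[
s_x=\big(X_A\times X_{0,A},\,(x,\mathrm{id})\big)\in\cE(A,I).
\]
This is linear in $x$, by the definitions of Baer sum and pushout. It is zero exactly when $x$ lifts to a homomorphism over $A$. The resulting morphism $\hM\to\cE$ factors through $\cB$ because $\hM$ is flat.

For (3), pull back the lift $\tilde e$ of Proposition \ref{prop:represent} by $s_x$. The result is a section $(w,e)$ of $\Lie(X\times X_0)$ which equals $(x(e),e)$ over $Z(x)$, and $s_x^*\bm{v}=\delta w$.
\end{proof}

\section{Linear invariance of tensor products}\label{s:invariance}

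In this section $M$ is a divisorial model. Subscripts on sheaves denote pullback from $M$.

\begin{lemma}\label{lem:T}
There is an invertible subsheaf $\cT\subset\Lie(X)_\cB$ which is locally generated by $\delta\tilde e$, for any normalized lift $\tilde e$ in the universal extension. It is canonically trivial along the zero section. Evaluation of linear forms induces a map
\[
\mu:\omega_\cB\otimes\cT\to\co_\cB
\]
with image $\cI$.
\end{lemma}

\begin{proof}
Work over an affine open $\Spf(R)\subset M$, with $\bm{v}=\delta\tilde e$ as in Proposition \ref{prop:represent}. Modulo its $p$-power torsion, $U$ embeds in the symmetric algebra of the invertible $R[1/p]$-module $\omega[1/p]$, in which $U_+$ has zero annihilator. As completion is flat, $\cI$ has zero annihilator in $\co_\cB$. Thus $\co_\cB\bm{v}$ is free of rank one.

After inverting $p$, the kernel of $\epsilon$ on $\Lie(X)_\cB$ is projective of rank one. It contains $\bm{v}$ and $\delta w$, for any local section $w$ of $\Lie(X)_\cB$. Since $\cB$ is flat, it follows that
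\[
\lambda(\bm{v})\cdot\delta w=\lambda(\delta w)\cdot\bm{v}
\]
for every linear form $\lambda$. The functions $\lambda(\bm{v})$ generate $\cI$, so $\cI\cdot\delta\Lie(X)_\cB\subset\co_\cB\bm{v}$. Multiplying by $\cI$ gives
\[
\cI^2\cdot\delta\Lie(X)_\cB\subset\cI\bm{v}.
\]
Any other normalized lift $\tilde e'$ therefore satisfies $\delta\tilde e'\in(1+\cI)\bm{v}$. Sections of $1+\cI$ are units, and equal $1$ on the zero section. So the sheaves $\co_\cB\bm{v}$ glue, as do their trivializations along the zero section.

Finally, if $\lambda\in\Lie(X)^\vee$ is killed by $\delta$, then $\lambda(\bm{v})$ is $p$-power torsion, hence zero. This shows that evaluation factors through $\omega_\cB$.
\end{proof}

\begin{lemma}\label{lem:pullback}
In the situation of Proposition \ref{prop:sections} there is a canonical isomorphism of complexes
\[
\big(\omega_{\hM}\otimes s_x^*\cT\xrightarrow{s_x^*\mu}\co_{\hM}\big)\iso C(x)\otimes\co_{\hM}.
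\]
In particular, if $x\neq0$ then $I_{Z(x)}\co_{\hM}$ is locally isomorphic to $\omega_{\hM}$.
\end{lemma}

\begin{proof}
For $x=0$ use the trivialization of $\cT$. For $x\neq0$ the image of $s_x^*\mu$ is $I_{Z(x)}\co_{\hM}$, which has zero annihilator. On an affine open, the source becomes invertible when $p$ is inverted, and a surjection from an invertible module to a module with zero annihilator is injective. So the kernel of $s_x^*\mu$ is $p$-power torsion. As $\omega_{\hM}$ has no $p$-torsion, the kernel is zero.
\end{proof}

\begin{proposition}\label{prop:restriction}
Let $x,x'\in V$, and let $Y$ be any closed formal subscheme of $Z(x-x')$. In the derived category of $\co_M$-modules,
\[
C(x)\Lo\co_Y\iso C(x')\Lo\co_Y.
\]
\end{proposition}

\begin{proof}
Let $\hM$ be the completion along $Z=Y\cap Z(x)=Y\cap Z(x')$, and put $\widehat{Y}=Y\times_M\hM$. Choose a flat resolution $F\to\omega$ on $M$, and use $\mu$ to form
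\[
G=\mathrm{Cone}\big(F_\cB\otimes\cT\to\co_\cB\big).
\]
This is a complex of flat $\co_\cB$-modules. Although $\cB$ need not be flat over $M$, the completion $\hM$ is. Hence $s_x^*F_\cB=F_{\hM}$ resolves $\omega_{\hM}$, and by Lemma \ref{lem:pullback} the complex $s_x^*G$ is a flat resolution of $C(x)\otimes\co_{\hM}$.

The homology of $C(x)\Lo\co_Y$ is killed by $I_Z$, so (\ref{completion}) gives
\[
C(x)\Lo\co_Y\iso s_x^*G\otimes_{\co_M}\co_Y=(s_x|_{\widehat{Y}})^*G.
\]
The same holds for $x'$. But $s_x-s_{x'}=s_{x-x'}$ vanishes on $\widehat{Y}$, so the morphisms $s_x|_{\widehat{Y}}$ and $s_{x'}|_{\widehat{Y}}$ are equal.
\end{proof}

\begin{theorem}\label{thm:invariance}
If $x_1,\ldots,x_r$ and $y_1,\ldots,y_r$ have the same $\co_\kk$-span in $V$, then $C(x_1)\Lo\cdots\Lo C(x_r)$ and $C(y_1)\Lo\cdots\Lo C(y_r)$ are isomorphic in the derived category of $\co_M$-modules.
\end{theorem}

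\begin{proof}
The lists define two surjections from $\co_\kk^r$ to the same free module, and so differ by an element of $\GL_r(\co_\kk)$. This group is generated by permutation matrices, diagonal matrices, and the substitutions $x_1\mapsto x_1+\alpha x_2$ with $\alpha\in\co_\kk$. The first two kinds clearly preserve the isomorphism class of the tensor product. The third does nothing if $x_2=0$. If $x_2\neq0$ then $C(x_2)$ is quasi-isomorphic to $\co_{Z(x_2)}$, and Proposition \ref{prop:restriction} applies with $Y=Z(x_2)\subset Z(\alpha x_2)$.
\end{proof}

\begin{remark}
Let $f:X'\to X$ be an $\co_\kk$-linear homomorphism over $M$, and $y:X_0\to X'$ a quasi-homomorphism with $fy\in V$. In Proposition \ref{prop:restriction} one may take $x'=x+fy$, with $Y$ the locus where $y$ is a homomorphism. This gives invariance for mixed intersections of cycles attached to different members of an isogeny chain, such as those in \cite{CHLZ}.
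\end{remark}

\section{Derived intersections}\label{s:derived}

A morphism of sheaves of rings $A\to B$ has a standard resolution \cite[I.1.5.5, II.1.2.1]{Ill}. This is a simplicial commutative $A$-algebra with flat terms, equipped with a weak equivalence to $B$, and it is functorial for commutative squares. Derived tensor products of algebras can be computed with any such flat resolutions.

\begin{theorem}\label{thm:derived}
Suppose $\omega$ is locally free of rank $b$. Let $\mathcal{P}^{(r)}$ be the standard resolution over $\co_{\cB^r}$ of the structure sheaf of the zero section of $\cB^r=\cB\times_M\cdots\times_M\cB$. For $\bm{x}\in V^r$, let $\hM$ be the completion of $M$ along $Z=\bigcap_iZ(x_i)$, and put $s_{\bm{x}}=(s_{x_1},\ldots,s_{x_r}):\hM\to\cB^r$. The algebras
\[
K(\bm{x})=s_{\bm{x}}^*\mathcal{P}^{(r)}
\]
have properties (1)--(4) of Theorem \ref{B}.
\end{theorem}

\begin{proof}
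The terms of $K(\bm{x})$ are flat over $\co_{\hM}$, hence over $\co_M$. Locally the zero section of $\cB^r$ is also resolved by the Koszul complex on $rb$ coordinates. Pulling back, and using Proposition \ref{prop:sections}(2), gives (1).

A matrix $g\in\GL_r(\co_\kk)$ acts on $\cB^r$ by an automorphism preserving the zero section. It does not change $Z$, and $g\circ s_{\bm{x}}=s_{g\bm{x}}$. Functoriality of the standard resolution now gives (3).

For (2), the projections induce a map of flat simplicial algebras
\[
\mathrm{pr}_1^*\mathcal{P}^{(1)}\otimes\cdots\otimes\mathrm{pr}_r^*\mathcal{P}^{(1)}\to\mathcal{P}^{(r)}
\]
which is an isomorphism on $H_0$. By the Eilenberg-Zilber theorem the source is locally quasi-isomorphic to the Koszul complex on all $rb$ coordinates. So the map is a weak equivalence, and it remains one after pullback by $s_{\bm{x}}$. The pullback of the $i$-th factor is $K(x_i)\otimes_{\co_{\hM_i}}\co_{\hM}$, where $\hM_i$ is the completion along $Z(x_i)$. The natural map to this from $K(x_i)\otimes_{\co_M}\co_{\hM}$ is a weak equivalence, by flatness and because the homology sheaves of $K(x_i)$ are $\co_{Z(x_i)}$-modules. Hence
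\[
K(x_1)\otimes\cdots\otimes K(x_r)\otimes\co_{\hM}\to K(\bm{x})
\]
is a weak equivalence, the tensor products being over $\co_M$. By the K\"unneth spectral sequence each homology sheaf of $\bigotimes_iK(x_i)$ is killed by a power of $I_Z$. So (\ref{completion}) lets us drop the factor $\co_{\hM}$.

In a noetherian local ring, any $b$ generators of an ideal generated by a regular sequence of length $b$ form a regular sequence. This proves the first part of (4). If $M$ is divisorial, then $\mu$ identifies $\omega_\cB\otimes\cT$ with the invertible ideal $\cI$, and so is a flat resolution of the zero section. The second part follows from Lemma \ref{lem:pullback} and (\ref{completion}).
\end{proof}

\begin{theorem}\label{thm:multiplicative}
For a divisorial model with $V\neq0$, the following are equivalent.
\begin{enumerate}
\item The sheaf $\omega$ is invertible.
\item For every nonzero $x$, the cycle $Z(x)$ is a Cartier divisor.
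\item Multiplicative invariance holds.
\item For every nonzero $x$, the graded $\co_M$-algebras $\Tor_*(\co_{Z(x)},\co_{Z(p^kx)})$ with $k\ge0$ are all isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Every point of $M$ lies on $Z(x)$ for some nonzero $x$, since a quasi-homomorphism over a field has an integral multiple. Thus Lemma \ref{lem:pullback} shows that (1) and (2) are equivalent. They imply (3) by Theorem \ref{thm:derived}. And (3) implies (4), because the span of $x,p^kx$ is independent of $k$.

Suppose (2) fails for $x$ at a point $z\in Z(x)$. Let $R$ be the completed local ring at $z$, and let $I\supset J$ be the ideals of $Z(x)$ and $Z(p^kx)$. Then
\[
\Tor_1^R(R/I,R/J)=J/IJ,\qquad\Tor_2^R(R/I,R/J)=\ker(I\otimes J\to IJ).
\]
The product of the classes of $f,g\in J$ is $\pm(f\otimes g-g\otimes f)$. By naturality it suffices to check this formula for $I=J=(f,g)\subset\Z[f,g]$, where both sides generate $\Tor_2\iso\Z$.

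Take $k=0$. As $I$ is not principal, we may choose $f,g$ to be part of a minimal set of generators. Their product is then nonzero, as one sees by tensoring $I\otimes I$ with the residue field.

We show that for large $k$ all such products vanish, so that (4) fails. Put $\fa=pR+I$. The relation $s_{px}=ps_x$ and (\ref{tangent}) show that the ideal of $Z(px)$ lies in $pI+I^2$. By induction $J\subset\fa^kI$, and hence
\[
f\otimes g-g\otimes f\in\fa^k(I\otimes J).
\]
Lemma \ref{lem:pullback} gives an isomorphism $I\otimes J\iso\omega_R\otimes\omega_R$. As $I[1/p]$ is invertible and $IJ$ has no $p$-torsion, it identifies $\Tor_2$ with the $p$-power torsion submodule $T$ of $\omega_R\otimes\omega_R$. This module is independent of $k$. It is killed by $I$ and by a power of $p$, hence by a power of $\fa$. By the Artin-Rees lemma, $T\cap\fa^k(\omega_R\otimes\omega_R)=0$ for large $k$.
\end{proof}

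\section{Cycles in higher signature}\label{s:signature}

From now on $\kk/\Q_p$ is quadratic and $M=M_{(a,b)}$. Fix a nonzero $x\in V$ and a closed point of $Z(x)$. Let $R$ be the completed local ring of $M$ there, and let $I_x\subset R$ be the ideal of $Z(x)$. By Lemma \ref{lem:omega} and Proposition \ref{prop:sections}, this ideal has $b$ generators.

Let $\fu$ be the $R$-module of $\co_\kk$-linear skew-adjoint endomorphisms of $D(X_R)$, and let $R[\eta]$ be the ring of dual numbers. For $\theta\in\fu$, apply $1+\eta\theta$ to the flag $P\subset\Fil(X)$ in $D(X_R)\otimes_RR[\eta]$. By Grothendieck-Messing theory this defines an $R[\eta]$-point of $M^\naive$, which lies in $M$ because $R[\eta]$ is flat. The point has the form $f\mapsto f+\eta\,\partial_\theta(f)$ for an $\breve{\co}_\kk$-linear derivation $\partial_\theta$ of $R$, which is $R$-linear in $\theta$.

\begin{lemma}\label{lem:KS}
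Let $\fp\supset I_x$ be a prime ideal, and put $\fu'=\{\theta\in\fu:\partial_\theta\fp\subset\fp\}$. If $p\notin\fp$, the $R/\fp$-module $\fu/\fu'$ has rank at least $b$. If $p\in\fp$ and $\kk/\Q_p$ is unramified, it has rank at least $\min(a,b)$.
\end{lemma}

\begin{proof}
Put $R'=R/\fp$, with fraction field $\kappa$. The groups $X$ and $X_0$ and their duals are connected, so we may view them as formal Lie groups over $R'$. We first find a one-dimensional group $Y$ of height two, defined over the image of $\breve{\co}_\kk$ in $R'$, and an $\co_\kk$-linear homomorphism $y:Y\to X$ over $R'$ that is nonzero on $\Fil(Y)$.

If $p\notin\fp$, take $Y=X_0$ and $y=x$. The dual of $x$ is a nonzero homomorphism of formal groups in characteristic zero, so it is nonzero on Lie algebras, as required.

If $p\in\fp$, a homomorphism that vanishes on Lie algebras factors through Frobenius. As $x\neq0$, we can therefore write $x=y\circ\mathrm{Fr}^m$ with $Y=X_0^{(p^m)}$ and $\Lie(y)\neq0$. Over $\kappa$, the kernel of $y$ on $Y[p]$ is connected with trivial Lie algebra, hence trivial. So $y_\kappa$ is a closed immersion of $p$-divisible groups, and is injective on $\Fil(Y_\kappa)$.

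Suppose $\theta\in\fu'$. Then $1+\eta\partial_\theta$ descends to an $\breve{\co}_\kk$-algebra map $R'\to R'[\eta]$. Pulling $y$ back along it gives a lift of $y$, from the constant deformation of $Y$ to the deformation of $X$ with Hodge filtration $(1+\eta\theta)\Fil(X)$. The lift respects Hodge filtrations, which means that $\theta y(\Fil(Y))\subset\Fil(X_{R'})$. Thus $\fu'$ lies in the kernel of
\begin{equation}\label{KS map}
\fu\to\Hom_{R'}\big(\Fil(Y),\Lie(X_{R'})\big),\qquad\theta\mapsto\theta\circ y.
\end{equation}

In both cases $\varphi$ and $\overline{\varphi}$ are distinct as maps to $\kappa$. So $D(X_R)_\fp$ is the sum of two eigenspaces in duality, and $\fu_\fp$ restricts isomorphically onto the endomorphisms of either one. The line spanned over $\kappa$ by $y(\Fil(Y))$ lies in a single eigenspace, which for $p\notin\fp$ is that of $\overline{\varphi}$. The rank of the image of (\ref{KS map}) is therefore the dimension of the corresponding eigenspace in $\Lie(X_R)\otimes\kappa$. This is $b$ for $\overline{\varphi}$ and $a$ for $\varphi$.
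\end{proof}

\begin{proposition}\label{prop:codim}
If $b=1$, then $I_x$ is generated by a non-zero-divisor. If $\kk/\Q_p$ is unramified, then $I_x$ has height at least $\min(b,a+1)$.
\end{proposition}

\begin{proof}
An associated prime $\fp$ of $R$ does not contain $p$. The associated primes of a noetherian $\Q$-algebra are stable under all derivations \cite[Theorem 1]{Sei}, so $\fp$ is stable under every $\partial_\theta$. By Lemma \ref{lem:KS} it cannot contain $I_x$. This proves the first claim.

In the unramified case $R$ and $R/pR$ are regular, by Lemma \ref{lem:smooth}. Let $\fp\supset I_x$ be prime. Restricting $\partial_\theta$ to $\fp$ embeds $\fu/\fu'$ in the $R/\fp$-dual of $\fp/\fp^2$, which has rank $\mathrm{ht}(\fp)$. So $\mathrm{ht}(\fp)\ge b$ if $p\notin\fp$. If $p\in\fp$, the image lies in the dual of $\fp/(\fp^2+pR)$, which has rank $\mathrm{ht}(\fp)-1$. So in that case $\mathrm{ht}(\fp)\ge\min(a,b)+1$.
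\end{proof}

\begin{theorem}\label{thm:signature}
Conditions (1)--(4) of Theorem \ref{D} are equivalent.
\end{theorem}

\begin{proof}
Under (1), Proposition \ref{prop:codim} shows that the $b$ generators of $I_x$ form a regular sequence. As this holds at every closed point of $Z(x)$, we get (2). Lemma \ref{lem:omega} and Theorem \ref{thm:derived} show that (2) implies (3), and (3) clearly implies (4). If (1) fails, then (4) fails by Propositions \ref{prop:ramified} and \ref{prop:unramified} below.
\end{proof}

\appendix
\section{Counterexamples}\label{s:counterexamples}

We keep the notation $M=M_{(a,b)}$. Let $R$ be the completed local ring at $z_0$, with maximal ideal $\fm$. By Lemma \ref{lem:smooth} it is a power series ring over $\breve{\co}_\kk$, and is also the completed local ring of $M^\naive$. Write $I_x\subset R$ for the ideal of $Z(x)$, and let $u:\bm{X}_0\to\bm{X}$ be the inclusion of the first factor.

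If $\kk/\Q_p$ is ramified, then $\bm{X}_0$ and $\overline{\bm{X}}_0$ are both formal $\co_\kk$-modules of height one over $\breve{\F}$, and so are isomorphic. In this case let $u'$ be an isomorphism of $\bm{X}_0$ onto the last factor of $\bm{X}$.

\begin{proposition}\label{prop:ramified}
If $\kk/\Q_p$ is ramified and $b\ge2$, then
\[
\Tor_1^R(R/I_{u'},R/I_u)\not\iso\Tor_1^R(R/I_{u'},R/I_{u+u'}).
\]
\end{proposition}

\begin{proof}
Put $d=\overline{\varphi}(\beta)-\varphi(\beta)$, a nonzero nonunit of $\breve{\co}_\kk$. Let $x$ be one of $u$, $u'$, $u+u'$, and choose $w$ as in Proposition \ref{prop:sections}(3). By (\ref{base point}) the map $L\to\Lie(X)/F_X$ is an isomorphism over $R$. It sends $\delta w\in L$ to the class of $dw$. Hence $I_x=dI'_x$, where $I'_x$ is generated by the coordinates of $w$ in $\Lie(X)/F_X$. In particular $x$ is a homomorphism over $R/dR$, and there $w=x(e)$.

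For $x=u'$ and $x=u+u'$, the vector $x(e)$ is not in $F_{\bm{X}}$. So $I_x=dR$, and the module on the right is cyclic.

Every $a$-dimensional subspace $F\subset\Lie(\bm{X})$ satisfies the signature condition, so the Grassmannian of such subspaces maps to $M^\naive$. In its completed local ring at $z_0$, the image of $I'_u$ generates the ideal of the locus $u(e)\in F$. This locus has codimension $b\ge2$, so $I'_u$ is not principal. The module on the left is $I_u/dI_u\iso I'_u/dI'_u$, which by Nakayama's lemma is not cyclic.
\end{proof}

\begin{proposition}\label{prop:unramified}
If $\kk/\Q_p$ is unramified and $b\ge a+2$, then for $i=1$ or $i=2$ we have
\[
\Tor_i^R(R/I_u,R/I_{pu})\not\iso\Tor_i^R(R/I_u,R/I_u).
\]
\end{proposition}

\begin{proof}
Write $I=I_u$ and $J=I_{pu}$. We first choose generators of these ideals. The tangent space of the special fiber at $z_0$ is $\Hom(\Fil(\bm{X}_0^a),\Lie(\overline{\bm{X}}{}_0^b))$. The obstruction to deforming $u$ is the restriction map from this space onto
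\begin{equation}\label{normal}
\Hom\big(\Fil(\bm{X}_0),\Lie(\overline{\bm{X}}{}_0^b)\big).
\end{equation}
So any $b$ generators of $I$, together with $p$, are linearly independent in $\fm/\fm^2$.

By averaging, choose coordinates $T_1,\ldots,T_b$ on $\cB_R$ on which the group $\mu_{p^2-1}\subset\co_\kk^\times$ acts through $\overline{\varphi}$. Multiplication by $p$ commutes with this action. Its power series therefore involve only monomials of degree congruent to $1$ modulo $p^2-1$, and so have no quadratic terms. The generators $t_k=s_u^*T_k$ of $I$ and $g_k=s_{pu}^*T_k$ of $J$ thus satisfy
\begin{equation}\label{initial}
g_k\equiv pt_k\pmod{\fm^3}.
\end{equation}

Next we find a prime of small height containing $J$. Let $\Pi$ be a conjugate-linear endomorphism of $\bm{X}_0$ with $\Pi^2=p$. Conjugating the action on $X$ gives a model whose sheaf $\omega$ is locally free of rank $a$. Hence the locus where $u\Pi$ is a homomorphism is defined by $a$ elements of $\fm$. Modulo these and $p$, the composite $pu=(u\Pi)\Pi$ is a homomorphism. By Krull's theorem there is a prime $\fp\supset J$ with
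\begin{equation}\label{height}
\mathrm{ht}(\fp)\le a+1<b.
\end{equation}
On the other hand $\mathrm{ht}(J)\ge2$, by Proposition \ref{prop:codim}.

Let $\Sigma\subset R^b$ be the module of relations among $g_1,\ldots,g_b$, and let $\bm{e}_1,\ldots,\bm{e}_b$ be the standard basis of $R^b$. By (\ref{initial}) we have $\Sigma\subset\fm R^b$, and the image $\Sigma_1$ of $\Sigma$ in $(\fm/\fm^2)^b$ lies in the span $\Lambda$ of the vectors $t_i\bm{e}_j-t_j\bm{e}_i$. We claim that $\Sigma_1=0$.

The group $\Gamma=\mu_{p+1}^b\rtimes S_b$ acts on the factor $\overline{\bm{X}}{}_0^b$ of $\bm{X}$, preserving the polarization and fixing $u$. So it acts on $R$, preserving $I$ and $J$. The space $W=I/\fm I\subset\fm/\fm^2$ is dual to (\ref{normal}). By (\ref{initial}), the space $J/\fm J$ maps isomorphically to $pW\subset\fm^2/\fm^3$, so that $J/\fm J\iso W$ equivariantly. Now $\Sigma_1$ is the kernel of the multiplication map
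\[
\fm/\fm^2\otimes J/\fm J\to\fm J/\fm^2J,
\]
and is thus a $\Gamma$-stable subspace of $\Lambda\iso\bigwedge^2W$. This representation is irreducible, because $\mu_{p+1}^b$ acts on it by distinct characters which $S_b$ permutes transitively.

So if $\Sigma_1\neq0$, there are relations $\rho_{ij}\equiv t_i\bm{e}_j-t_j\bm{e}_i$ modulo $\fm^2$ for all $i\neq j$. For fixed $i$, the matrix formed by the $\rho_{ij}$ has a minor of size $b-1$ congruent to $t_i^{b-1}$ modulo $\fm^b$. The initial forms of these $b$ minors are a regular sequence, so the minors generate an ideal of height $b$. By (\ref{height}) one of them is a unit at $\fp$. Then $J_\fp$ is principal, contradicting $\mathrm{ht}(J)\ge2$. This proves the claim.

Finally, suppose the proposition is false. Then $\Tor_i^R(R/I,R/J)$ is free of rank $\binom bi$ over $R/I$ for $i=1,2$. The case $i=1$ shows that $(R/I)^b\to J/IJ$ is an isomorphism. It follows that $\Tor_2^R(R/I,R/J)=\Sigma/I\Sigma$, and so $\Sigma$ has $\binom b2$ generators. By (\ref{initial}), the $\binom b2$ Koszul relations $g_i\bm{e}_j-g_j\bm{e}_i$ are linearly independent modulo $\fm^3R^b$, which contains $\fm\Sigma$ by the claim. They therefore generate $\Sigma$. Thus $g_1,\ldots,g_b$ is a regular sequence, contradicting (\ref{height}).
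\end{proof}

\begin{remark}\label{rem:homotopy}
The two complexes in Theorem \ref{A} need not be homotopy equivalent. Take $\kk/\Q_p$ unramified, $p>2$, $(a,b)=(2,1)$ and $c=1$. Restrict to the locus $M^\circ$ where the framing has height zero. Its reduced scheme is connected, with projective irreducible components \cite{VW}, so every global function is constant on it.

Let $h$ be the hermitian form on $V$ defined by the polarizations. If $Z(x)$ meets $M^\circ$ then $h(x,x)\in\Z_p$. As $V$ is isotropic, Witt's theorem lets us write $u=f_1+\frac12f_2$ for a hyperbolic pair $f_1,f_2$. The vector $y=p^{-1}f_1+\frac p2f_2$ is a translate of $u$ under $\mathrm{U}(V)$, so both $Z(u)$ and $Z(y)$ meet $M^\circ$. But $h(u+y,u+y)=2+p+p^{-1}$, so $Z(u+y)$ does not. Thus $C(u+y)\otimes C(u)$ is contractible on $M^\circ$. A contracting homotopy of $C(y)\otimes C(u)$ would give a function on $M^\circ$ equal to $0$ on $Z(u)$ and to $1$ on $Z(y)$, and there is none.
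\end{remark}

\end{document}
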